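\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\res}[1]{\underset{#1}{\mathrm{Res}}\,}

\begin{document}
\title[The first moment for dihedral quartic fields]{The first moment of $L$-functions of dihedral quartic fields ordered by conductor}
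\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the central values of the two-dimensional Artin $L$-functions of quartic $D_4$-fields. Under the generalized Riemann hypothesis, we prove that their sum over the fields of conductor at most $X$ equals $c_2X(\log X)^2+c_1X\log X+O(X(\log X)^{1/4+\epsilon})$, where $c_2>0$ is an explicit Euler product.

Without any hypothesis, we obtain an asymptotic formula with a power saving for the fields whose quadratic subfield has discriminant at most $X^{\alpha}$, for any $\alpha<1/3$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Few families of number fields are understood well enough for the mean value of their $L$-functions at the central point to be known. For quadratic fields, it was found by Jutila \cite{Jut}, and later by Goldfeld and Hoffstein \cite{GoHo} with a double Dirichlet series. Non-Galois cubic fields were studied by Shankar, S\"odergren and Templier \cite{SST}. Here we consider quartic fields $F$ whose normal closure has as Galois group the dihedral group $D_4$ of order $8$.

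Such a field has a unique quadratic subfield $K$. The irreducible two-dimensional representation of $D_4$ gives an Artin representation $\rho_F$, with $L$-function and conductor
\[
L(s,\rho_F)=\frac{\zeta_F(s)}{\zeta_K(s)},\qquad C(F)=\frac{|\mathrm{disc}\,F|}{|\mathrm{disc}\,K|}.
\]
Our goal is to evaluate the first moment
\begin{equation}\label{eqn: moment}
\sum_{C(F)\leq X}L(1/2,\rho_F),
\end{equation}
where $F$ runs over isomorphism classes of quartic $D_4$-fields.

These fields were counted by discriminant by Cohen, Diaz y Diaz and Olivier \cite{CDO}. In that ordering, each fixed $K$ accounts for a positive proportion of the family. The count by conductor is due to Altu\u g, Shankar, Varma and Wilson \cite{ASVW}, and was refined by Friedrichsen \cite[Theorem 1.1]{Fri}:
\begin{equation}\label{eqn: count}
\#\{F:C(F)\leq X\}=\frac38\prod_p\Big(1-\frac1{p^2}-\frac2{p^3}+\frac2{p^4}\Big)\cdot X\log X+O(X).
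\end{equation}
In this ordering the discriminant of $K$ is typically a power of $X$, and every power between $0$ and $1$ contributes equally. Results on quadratic $L$-functions over a fixed base field therefore say nothing about \eqref{eqn: moment}. Low-lying zeros and non-vanishing in the family were studied by Durlan\i k \cite{Dur}, and over function fields by Ahlquist \cite{Ahl}. To our knowledge, no asymptotic formula for \eqref{eqn: moment} has been obtained before, even conditionally.

\smallskip

By GRH we mean the Riemann hypothesis for the Dedekind zeta functions of quadratic fields and of their quadratic extensions. To state the results, let
\[
g(n)=\frac{n}{n-1}+\frac1n,\qquad m(p)=\frac{g(p)^2+g(p^2)}2+\frac{g(p)}p,
\]
so that $m(p)=1+3/p+O(1/p^2)$, and put
\begin{equation}\label{eqn: c2}
c_2=\frac3{16}\prod_p\Big(1-\frac1p\Big)^3m(p).
\end{equation}

\begin{theorem}\label{thm: main}
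Assume GRH. There is a constant $c_1$ such that for every $\epsilon>0$,
\[
\sum_{C(F)\leq X}L(1/2,\rho_F)=c_2X(\log X)^2+c_1X\log X+O\big(X(\log X)^{1/4+\epsilon}\big).
\]
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Proofs of the Riemann hypothesis for Dedekind zeta functions have very recently been announced, see \cite[Corollary 21.9]{ERH}. Granting them, Theorem \ref{thm: main} is unconditional. We have not checked these proofs, so we keep GRH as a hypothesis.
\item The constant $c_1$ is given by the residue \eqref{eqn: double residue}. The same residue suggests a third main term of order $X$, which our error term is too large to detect.
\end{enumerate}
\end{remark}

Dividing by \eqref{eqn: count} gives the mean value.

\begin{corollary}
Assume GRH. The average of $L(1/2,\rho_F)$ over $C(F)\leq X$ is
\[
\frac12\prod_p\Big(1-\frac1p\Big)\frac{m(p)}{1+2/p+2/p^2}\cdot\log X+O(1).
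\]
\end{corollary}

This has the shape that Conrey, Farmer, Keating, Rubinstein and Snaith \cite{CFKRS} predict for a symplectic family.

For a positive proportion of the family, no hypothesis is needed. We write $\tilde W(w)=\int_0^\infty W(y)y^{w-1}dy$ for the Mellin transform.

\begin{theorem}\label{thm: unconditional}
Let $0<\alpha<1/3$ and $W\in C_c^\infty(0,\infty)$. There are $\delta>0$ and constants $b_0,b_1$ such that
\begin{multline*}
\sum_{F:\ |\mathrm{disc}\,K|\leq X^\alpha}W\Big(\frac{C(F)}X\Big)L(1/2,\rho_F)\\
=X\big(\alpha c_2\tilde W(1)(\log X)^2+b_1\log X+b_0\big)+O(X^{1-\delta}).
\end{multline*}
\end{theorem}

Let us explain the difficulty in Theorem \ref{thm: main}. If $K$ has absolute discriminant $D$, the fields $F\supset K$ correspond to quadratic characters of $K$ with conductor of norm at most $Y=X/D$. Their contribution to \eqref{eqn: moment} has size about $Y$, and Poisson summation together with the Lindel\"of hypothesis evaluates it with an error $Y^{3/4}D^{1/4}X^\epsilon$. This is useless for $D>\sqrt X$. As in \cite{ASVW} and \cite{Fri}, the outer automorphism of $D_4$ lets us assume that $D\ll\sqrt X$. Even so, the errors add up to $X^{1+\epsilon}$, which exceeds the main term.

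We overcome this by keeping the dual sum intact. It is again a first moment over the quadratic characters of $K$, but at a point $1/2+it$, and it comes with an integral over $t$. Away from $t=0$, the mean absolute value of these $L$-functions is only about $(\log X)^{1/4}$. The idea of gaining from such a shift is due to Soundararajan and Young \cite{SoYo}, who used it for the second moment of quadratic twists of a modular form. In our setting all estimates must be uniform in $K$, and we cannot afford to lose even the size of the $2$-torsion of the class group. For this reason we apply Poisson summation directly on $K^\times/K^{\times2}$, where the class group does not appear.

Below, $\epsilon$ is a small positive number whose value may change from line to line. Implied constants may depend on $\epsilon$ and on fixed test functions, but not on $K$.

\section{Preliminaries}

\subsection{Quadratic characters and $L$-functions}
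Let $K$ be a quadratic field, $D$ its absolute discriminant, $D_0$ the odd part of $D$, and $\chi_K$ its Dirichlet character. Put $H=K^\times/K^{\times2}$. For $x\in H$, let $\chi_x$ be the primitive Hecke character of $K(\sqrt x)/K$, and let $q(x)=\prod_pq_p(x)$ be the norm of its conductor. We include $x=1$, for which $L(s,\chi_1)=\zeta_K(s)$.

The odd part of the conductor is the product $\fa_x$ of the odd prime ideals at which $x$ has odd valuation, and $q(x)\asymp\N\fa_x$. The classes with $\fa_x=(1)$ form a group of order $\ll|\mathrm{Cl}(K)[2]|$, so by genus theory
\begin{equation}\label{eqn: genus}
\#\{x\in H:\fa_x=\fa\}\ll D^\epsilon\qquad\text{for every ideal }\fa.
\end{equation}

Let $L_\infty(s,\chi_x)$ be the gamma factor of $L(s,\chi_x)$, and put
\[
\gamma(v,x)=\frac{L_\infty(1/2+v,\chi_x)}{L_\infty(1/2,\chi_x)},\qquad
\xi(v,x)=(Dq(x))^{v/2}\gamma(v,x)L(1/2+v,\chi_x).
\]
The functional equation reads $\xi(v,x)=\xi(-v,x)$. This function is entire, except for simple poles at $v=\pm1/2$ when $x=1$. Hence
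\begin{equation}\label{eqn: afe}
L(1/2,\chi_x)=\frac{2}{2\pi i}\int_{(2)}\xi(v,x)e^{v^2}\frac{dv}v\qquad(x\neq1).
\end{equation}

\subsection{Dihedral fields}\label{sec: dihedral}
For the following facts, see \cite[Section 2]{ASVW} and \cite[Section 3]{Fri}. The field $F=K(\sqrt x)$ is a quartic $D_4$-field exactly when $\N x$ is not a square in $K$. We then call $x$ dihedral, and we have
\[
L(s,\rho_F)=L(s,\chi_x),\qquad C(F)=Dq(x).
\]
Each isomorphism class of fields comes from two pairs $(K,x)$, conjugate to each other. The normal closure of $F$ contains one other class $F'$ of quartic $D_4$-fields. It satisfies $\rho_{F'}=\rho_F$, and its quadratic subfield is $\Q(\sqrt{\N x})$.

For any $x\in H$, let $\chi'_x$ be the primitive Dirichlet character of $\Q(\sqrt{\N x})$, and let $d(x)$ be the odd part of its conductor. Then $d(x)$ is the square-free part of $\N\fa_x$, and the involution $F\mapsto F'$ interchanges $D_0$ and $d(x)$. Since $\chi_x'$ is the restriction of $\chi_x$ to the id\`eles of $\Q$, we have $\chi'_x(p)=\prod_{\p|p}\chi_x(\p)$ for $p\nmid2Dq(x)$.

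If $x$ is not dihedral, then $\N\fa_x$ equals $n^2$ or $D_0n^2$ for some integer $n$, and in each case $n$ determines $\fa_x$. Therefore \eqref{eqn: genus} gives
\begin{equation}\label{eqn: non-dihedral}
\#\{x\in H\text{ not dihedral}:q(x)\leq Y\}\ll D^\epsilon Y^{1/2}.
\end{equation}

\subsection{Poisson summation}
For a place $p\leq\infty$ of $\Q$, let $G_p$ be the finite group of square classes of $(K\otimes\Q_p)^\times$. The product of the Hilbert symbols at the places above $p$ is a perfect pairing $(\cdot,\cdot)_p$ on $G_p$. For a function $\Phi_p$ on $G_p$, put
\[
\hat\Phi_p(y)=|G_p|^{-1/2}\sum_{x\in G_p}\Phi_p(x)(x,y)_p.
\]
We use the same notation for a single completion $K_\p$. For odd $p$, the indicator function of the subgroup $U_p$ of unit classes is its own transform.

\begin{lemma}\label{lemma: Poisson}
Suppose that for some $\eta>0$ and all odd $p$, both $\Phi_p$ and $\hat\Phi_p$ are $1+O(p^{-1-\eta})$ on $U_p$ and $O(q_p^{-1-\eta})$ outside $U_p$. Then
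\[
\sum_{x\in H}\prod_{p\leq\infty}\Phi_p(x)=\sum_{y\in H}\prod_{p\leq\infty}\hat\Phi_p(y).
\]
\end{lemma}

\begin{proof}
The restricted product $G$ of the $G_p$ is self-dual, and our normalization gives it the self-dual measure. The subgroup $H$ is discrete, and $G/H$ is the id\`ele class group modulo squares. By class field theory, the characters of $G/H$ are exactly the $\chi_x$, so $H$ is its own annihilator. The Poisson formula thus holds up to a positive constant, and applying it twice shows that the constant is $1$. This proves the lemma when almost all $\Phi_p$ are the indicator of $U_p$. The general case follows by dominated convergence and \eqref{eqn: genus}.
\end{proof}

Formulas of this kind are a standard tool for counting abelian extensions, see for instance \cite{FLN}.

Let $\p$ be an odd prime ideal. Then $K_\p$ has two unramified and two ramified square classes. Consider the function that equals $\kappa_0+\kappa_1\chi_x(\p)$ on the former and $\kappa_2$ on the latter. Its transform at $y$ is
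\begin{equation}\label{eqn: local transform}
\begin{cases}\kappa_0+\kappa_2\chi_y(\p),&\text{if $y$ is unramified,}\\ \kappa_1,&\text{if $y$ is ramified.}\end{cases}
\end{equation}
Only finitely many algebras $K\otimes\Q_p$ occur for $p=2,\infty$, so estimates at these places are automatically uniform in $K$.

\subsection{Consequences of GRH}
Assume GRH in this subsection. For the standard facts below, see \cite[Chapter 5]{IK} and \cite[Chapter 13]{MV}. We have the Lindel\"of bound
\begin{equation}\label{eqn: Lindelof}
L(s,\chi_x)\ll(Dq(x)|s|)^\epsilon\qquad(\re(s)\geq1/2),
\end{equation}
away from the pole if $x=1$. For a primitive real Dirichlet character $\chi$ of conductor $k\geq1$, we have Littlewood's bounds
\begin{equation}\label{eqn: Littlewood}
\frac1{L(1+it,\chi)}\ll\log\log\big(k(|t|+20)\big),\qquad L(1,\chi_K)\ll\log\log(20D).
\end{equation}

Let $X$ be large, and write
\[
\LL=\log X,\qquad \ell=\log\log X,\qquad \lambda(t)=\min\{\LL,1+1/|t|\}.
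\]
For $D\leq X$, $z\leq X$ and $|t|\leq X$, we have
\begin{equation}\label{eqn: prime sum}
\sum_{\N\p\leq z}\frac{\cos(2t\log\N\p)}{\N\p}\leq\log\lambda(t)+O(\log\ell).
\end{equation}
Indeed, the primes with $\N\p\leq\LL^6$ contribute $O(\log\ell)$. By GRH, the others contribute $\int\cos(2t\log y)(y\log y)^{-1}dy+O(1)$, with the integral over $\LL^6<y\leq z$. This integral is at most $\log\lambda(t)+O(1)$.

We also need Soundararajan's inequality \cite{Sou}, in the general form of Chandee \cite[Theorem 2.1]{Cha}. If $x\neq1$, if $D,q(x),|t|\leq X$, and if $e^2\leq z\leq X$, then
\begin{equation}\label{eqn: Chandee}
\log|L(\tfrac12+it,\chi_x)|\leq\re\sum_{\N\p^j\leq z}\frac{\chi_x(\p)^j\,\omega_z(\N\p^j)}{j\,\N\p^{j(1/2+it)}}+O\Big(\frac{\LL}{\log z}\Big),
\end{equation}
where $\omega_z(n)=n^{-1/\log z}\log(z/n)/\log z$.

\subsection{Tube domains}
The next result is used only for Theorem \ref{thm: unconditional}.

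\begin{proposition}\label{prop: Bochner}
Let $U\subset\R^n$ be open and connected. A holomorphic function $f$ on $U+i\R^n$ extends holomorphically to $\mathrm{conv}(U)+i\R^n$. If $f$ is bounded above each compact subset of $U$, then the extension is bounded above each compact subset of $\mathrm{conv}(U)$.
\end{proposition}

\begin{proof}
The first statement is Bochner's theorem \cite[Theorem 2.5.10]{Hor}. For the second, exhaust $U$ by relatively compact connected open sets $U'$. If $|f|\leq M$ above $U'$ and $|c|>M$, then $1/(f-c)$ also extends above $\mathrm{conv}(U')$. So $f$ omits the value $c$ there.
\end{proof}

\section{Basic properties of $A_K(v,u,r)$}\label{sec: basic}

The results of this section are unconditional. We work with the multiple Dirichlet series
\begin{equation}\label{eqn: A}
A_K(v,u,r)=\sum_{x\in H}\frac{\gamma(v,x)L(1/2+v,\chi_x)\,d(x)^r}{q(x)^{u+r}},
\end{equation}
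which converges absolutely for $\re(v)>1/2$, $\re(u)>1$, $\re(r)\geq0$. The variable $r$ will serve to compare $D_0$ with $d(x)$. In all estimates, the real parts of the variables are understood to be bounded.

\subsection{The dual series}
The summand in \eqref{eqn: A} is a product $\prod_{p\leq\infty}\Phi_p(x)$. Here $\Phi_\infty(x)=\gamma(v,x)$, and $\Phi_2(x)$ is $q_2(x)^{-u-r}$ times the Euler factors above $2$. For an odd prime ideal $\p$, write
\begin{equation}\label{eqn: phi}
\begin{gathered}
a=\N\p^{-1/2-v},\qquad\tau=\N\p^{-u},\\
\phi_\p(x)=\begin{cases}(1-\chi_x(\p)a)^{-1},&\text{if $x$ is unramified,}\\ \tau,&\text{if $x$ is ramified.}\end{cases}
\end{gathered}
\end{equation}
An odd prime $p$ divides $d(x)$ exactly when $q_p(x)=p$. Thus
\[
\Phi_p(x)=\prod_{\p|p}\phi_\p(x)+(p^{-2r}-1)p^{-2u}\cdot\mathbf 1_{q_p(x)=p^2}.
\]
The condition $q_p(x)=p^2$ means that $p\nmid D$ and that $x$ is ramified at every $\p|p$. By \eqref{eqn: local transform},
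\begin{equation}\label{eqn: Phi hat}
\hat\Phi_p(y)=\prod_{\p|p}\hat\phi_\p(y)+\mathbf 1_{p\nmid D}\,(p^{-2r}-1)p^{-2u}\prod_{\p|p}\chi_y(\p),
\end{equation}
where
\[
\hat\phi_\p(y)=\begin{cases}(1-a^2)^{-1}+\chi_y(\p)\tau,&\text{if $y$ is unramified,}\\ a(1-a^2)^{-1},&\text{if $y$ is ramified.}\end{cases}
\]

\begin{lemma}\label{lemma: dual}
In the region of absolute convergence above, we have
\[
A_K(v,u,r)=\sum_{y\in H}T_y(v,u,r),\qquad
T_y(v,u,r)=\frac{L(u,\chi_y)E_y(v,u,r)}{\zeta_K(2u)L(2u,\chi_y')}.
\]
Each $E_y$ is holomorphic in a neighborhood of the set
\[
\{\re(v)\geq1/4,\ \re(u)\geq1/2,\ \re(r)\geq0,\ \re(u+r)\geq5/8\},
\]
and on this set, for an absolute constant $C$,
\[
E_y(v,u,r)\ll q(y)^{-1/2-\re(v)}\big(\log\log(20Dq(y))\big)^C.
\]
\end{lemma}

\begin{proof}
Lemma \ref{lemma: Poisson} gives the expansion with $T_y=\prod_{p\leq\infty}\hat\Phi_p(y)$. This defines $E_y$ as an Euler product, whose factors at $2$ and $\infty$ are bounded.

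If $p\nmid2Dq(y)$, then \eqref{eqn: Phi hat} gives
\begin{align*}
\hat\Phi_p(y)\prod_{\p|p}(1-\chi_y(\p)\tau)&=\prod_{\p|p}(1-\tau^2)-\chi_y'(p)p^{-2u}+O(p^{-5/4})\\
&=1-\big(1+\chi_K(p)+\chi'_y(p)\big)p^{-2u}+O(p^{-5/4}).
\end{align*}
So the factor of $E_y$ at $p$ is $1+O(p^{-5/4})$. If $p$ is odd and divides $Dq(y)$, the second term in \eqref{eqn: Phi hat} vanishes. The factor of $E_y$ then has absolute value at most $q_p(y)^{-1/2-\re(v)}(1+O(1/p))$. We conclude using $\prod_{p|n}(1+1/p)\ll\log\log(20n)$.
\end{proof}

\subsection{The residue and its mean value}
Among the terms $T_y$, only $T_1$ has a pole with $\re(u)\geq1/2$. It is a simple pole at $u=1$. Let $f_p$ be the value of $\hat\Phi_p(1)$ at $u=1$, and put $h(n)=(1-n^{-1-2v})^{-1}+1/n$. For odd $p$, we have
\begin{equation}\label{eqn: f_p}
f_p=\begin{cases}h(p)^2+(p^{-2r}-1)p^{-2},&\text{if }\chi_K(p)=1,\\ h(p^2)+(p^{-2r}-1)p^{-2},&\text{if }\chi_K(p)=-1,\\ h(p),&\text{if }\chi_K(p)=0.\end{cases}
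\end{equation}
For $\re(v),\re(r)\geq-1/100$, it follows that
\begin{equation}\label{eqn: B_p}
B_p:=(1-p^{-1})(1-p^{-1-2v})f_p=1+\chi_K(p)(p^{-1}+p^{-1-2v})+O(p^{-1.9}).
\end{equation}
Hence
\begin{equation}\label{eqn: residue}
\res{u=1}T_1(v,u,r)=\zeta(1+2v)B_K(v,r),\qquad B_K(v,r)=f_\infty\prod_pB_p.
\end{equation}
The last product is understood as $L(1,\chi_K)L(1+2v,\chi_K)$ times an absolutely convergent product. It is holomorphic for $\re(v),\re(r)>-1/100$.

\begin{lemma}\label{lemma: mean}
There are $\delta_0\in(0,1/100)$ and a holomorphic function $b(v,r)$ on $-1/100<\re(v),\re(r)<3$ such that, in this region, $b$ is bounded and
\[
\sum_{K:\,D\leq Q}(D/D_0)^rB_K(v,r)=b(v,r)Q+O\big((1+|v|)Q^{1-\delta_0}\big).
\]
Moreover, $b(0,0)=4c_2$.
\end{lemma}

\begin{proof}
We split the fields into classes according to $K\otimes\Q_2$ and $K\otimes\R$. On each class, $f_\infty$, $B_2$ and $D_2=D/D_0$ do not vary, while $D_0$ runs over the square-free integers in one odd residue class modulo $8$. For odd $n$, M\"obius inversion and the P\'olya--Vinogradov inequality give, on a class,
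\begin{equation}\label{eqn: PV}
\sum_{D\leq Q}\chi_K(n)=\mathbf 1_{n=\square}\frac{Q}{\pi^2D_2}\prod_{p|n}\frac p{p+1}+O(Q^{1/2}n^{1/4+\epsilon}).
\end{equation}

For odd $p$, write $B_p=\beta_{p,0}+\beta_{p,1}\chi_K(p)+\beta_{p,2}\chi_K(p)^2$, with coefficients independent of $K$. Define
\[
\mathcal B(s)=\prod_{p>2}\Big(\beta_{p,0}+\frac{\beta_{p,1}\chi_K(p)}{p^s}+\frac{\beta_{p,2}\chi_K(p)^2}{p^{2s}}\Big)=\sum_{n\text{ odd}}\frac{\beta(n)\chi_K(n)}{n^s}.
\]
By \eqref{eqn: B_p}, we have $\beta(n)\ll n^{-0.95+\epsilon}$. Also, for $\re(s)\geq-1/8$, the function $\mathcal B(s)$ is $L(1+s,\chi_K)L(1+2v+s,\chi_K)$ times a bounded holomorphic function. Let $N=Q^{3/2}$. We integrate $\mathcal B(s)\Gamma(s)N^s$, move to $\re(s)=-1/8$ and use the convexity bound. This gives
\[
\mathcal B(0)=\sum_{n\text{ odd}}\beta(n)\chi_K(n)e^{-n/N}+O\big((1+|v|)Q^{0.14}N^{-1/8}\big).
\]
Now sum over the class using \eqref{eqn: PV}. The error terms there contribute $O(Q^{1/2}N^{0.3+\epsilon})$, and removing $e^{-n/N}$ from the squares costs $O(QN^{-1/4})$. All the errors save a power of $Q$. We obtain the asymptotic formula, with
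\[
b(v,r)=\sum_{\text{classes}}\frac{D_2^{r-1}f_\infty B_2}{\pi^2}\prod_{p>2}\Big(\beta_{p,0}+\frac p{p+1}\beta_{p,2}\Big).
\]

Let $v=r=0$, so that $h=g$. By \eqref{eqn: f_p}, the factor at an odd prime $p$ equals $(1-1/p)^3m(p)/(1-p^{-2})$. We have $f_\infty=2$ for real $K$ and $f_\infty=1$ for imaginary $K$.

At $2$ we use Serre's mass formula \cite{Ser}: over a local field with residue field of order $n$, the reciprocal norms of the discriminants of the ramified quadratic extensions sum to $2/n$. Since $|G_2|=4\prod_{\p|2}4$, this gives $f_2=\frac12\prod_{\p|2}g(\N\p)$. Applying the mass formula again, now over $\Q_2$, we find that the sum of $B_2/D_2$ over the eight algebras $K\otimes\Q_2$ is
\[
\tfrac18\big(g(2)^2+g(4)+g(2)\big)=\tfrac14m(2).
\]
As $\prod_{p>2}(1-p^{-2})^{-1}=\pi^2/8$, we get
\[
b(0,0)=\frac{3}{32}m(2)\prod_{p>2}\Big(1-\frac1p\Big)^3m(p)=4c_2.\qedhere
\]
\end{proof}

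\section{Upper bounds for shifted moments}\label{sec: upper}

We assume GRH in this section and the next. Put $\Delta=\LL^{-10}$. Let $W$ be smooth and non-increasing, equal to $1$ on $[0,1]$ and to $0$ on $[1+\Delta,\infty)$, with $W^{(j)}\ll_j\Delta^{-j}$. For $1/2\leq\re(w)\leq4$, we have
\begin{equation}\label{eqn: W}
\tilde W(w)\ll|w|^{-1}(1+\Delta|w|)^{-2},\qquad\tilde W(w)=\frac1w+O(\Delta).
\end{equation}

\begin{lemma}\label{lemma: orthogonality}
Let $\fn$ be an ideal of $K$, and suppose that $D,\N\fn\leq X$ and $1\leq Y\leq X$. Then
\[
\sum_{x\in H}W\Big(\frac{q(x)}Y\Big)\chi_x(\fn)=c_K\tilde W(1)\eta(\fn)Y+O(Y^{1/2}X^\epsilon),
\]
where $0<c_K\ll\ell$, $0\leq\eta(\fn)\leq1$, and $\eta(\fn)=0$ unless $\fn$ is a square.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lemma: Poisson} to $\sum_x\chi_x(\fn)q(x)^{-u}$, with $\re(u)>1$. By \eqref{eqn: local transform}, the transform at $\p\nmid2\fn$ is $1+\chi_y(\p)\N\p^{-u}$ for unramified $y$, and $0$ for ramified $y$. Only the $y$ with $\fa_y|\fn$ remain, and there are $O(X^\epsilon)$ of them. For $\re(u)\geq1/2+\epsilon$, each term is $L(u,\chi_y)$ times a holomorphic function of size $O(X^\epsilon)$. We use Mellin inversion, move to $\re(u)=1/2+\epsilon$, and apply \eqref{eqn: Lindelof}.

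The only pole comes from $y=1$. For $\fn=(1)$, its residue $c_K$ is $\asymp L(1,\chi_K)$, which is $O(\ell)$ by \eqref{eqn: Littlewood}. In general, each $\p^j\|\fn$ multiplies the residue by the mean of $\chi_x(\p)^j$ over the square classes of $K_\p$, weighted by the reciprocal norm of the conductor. This mean is $0$ for odd $j$, and lies in $[0,1]$ for even $j$.
\end{proof}

\begin{lemma}\label{lemma: high moments}
Let $D\leq X$ and $X^{1/10}\leq Y\leq X$. Let $a_\p$ be real, let $n\geq1$ be an integer, and suppose that $z^{2n}\leq X^{1/50}$. Then
\[
\sum_{q(x)\leq Y}\Big(\sum_{\N\p\leq z}a_\p\chi_x(\p)\Big)^{2n}\ll\ell Y\Big(\frac{2n}e\sum_{\N\p\leq z}a_\p^2\Big)^n.
\]
\end{lemma}

\begin{proof}
We may assume that $z\geq2$. Insert the weight $W(q(x)/Y)$, expand the power and apply Lemma \ref{lemma: orthogonality}. The tuples of primes with square product can be matched into equal pairs, so they contribute
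\[
\ll\ell Y\frac{(2n)!}{2^nn!}\Big(\sum a_\p^2\Big)^n.
\]
By the Cauchy--Schwarz inequality, the error terms contribute at most a constant times $Y^{1/2}X^\epsilon(2z\sum a_\p^2)^n$, which is $O(Y(\sum a_\p^2)^n)$. Stirling's formula finishes the proof.
\end{proof}

The next proof follows Soundararajan's method \cite{Sou}. We give the details because we need uniformity in $K$.

\begin{proposition}\label{prop: upper bound}
Let $k\in\{1,2\}$, $D\leq X$, $|t|\leq X$ and $X^{1/10}\leq Y\leq X$. Then
\[
\sum_{\substack{q(x)\leq Y\\ x\neq1}}|L(1/2+it,\chi_x)|^k\ll Y\LL^{k^2/4+\epsilon}\lambda(t)^{k/2+k^2/4}.
\]
\end{proposition}

\begin{proof}
Fix a small $\epsilon>0$, and let $X$ be large in terms of $\epsilon$. Put $\sigma^2=\frac12(\ell+\log\lambda(t))$, so that $\ell/2\leq\sigma^2\leq\ell$. Let $\mathcal N(U)$ be the number of $x$ in the sum for which
\begin{equation}\label{eqn: large value}
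\log|L(1/2+it,\chi_x)|\geq U+\tfrac12\log\lambda(t).
\end{equation}
We claim that for $U\geq\sqrt\ell$,
\begin{equation}\label{eqn: tail}
\mathcal N(U)\ll\ell Y\Big(\exp\Big(-(1-5\epsilon)\frac{U^2}{2\sigma^2}\Big)+e^{-3U}\Big).
\end{equation}
For smaller $U$ we have $\mathcal N(U)\ll\ell Y$ by Lemma \ref{lemma: orthogonality}. The sum in the proposition equals $k\lambda(t)^{k/2}\int_\R e^{kU}\mathcal N(U)dU$, so these bounds show that it is $\ll Y\lambda(t)^{k/2}e^{k^2\sigma^2/2}\LL^{O(\epsilon)}$, as required.

To prove \eqref{eqn: tail}, we use \eqref{eqn: Chandee}. The terms with $j\geq3$ contribute $O(1)$. In the terms with $j=2$, replacing $\omega_z$ by $1$ costs $O(1)$, and replacing $\chi_x(\p)^2$ by $1$ costs $O(\sum_{p|q(x)}1/p)=O(\log\ell)$. By \eqref{eqn: prime sum}, we obtain
\begin{equation}\label{eqn: log bound}
\log|L(\tfrac12+it,\chi_x)|\leq\sum_{\N\p\leq z}a_\p\chi_x(\p)+\tfrac12\log\lambda(t)+O\Big(\frac{\LL}{\log z}+\log\ell\Big),
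\end{equation}
where $a_\p=\omega_z(\N\p)\cos(t\log\N\p)\N\p^{-1/2}$.

Let $M$ be a constant, large in terms of $\epsilon$. Taking $z=e^2$ shows that $\mathcal N(U)=0$ for $U>M\LL/2$. For the remaining $U\geq\sqrt\ell$, take $z=X^{M/U}$, which lies in $[e^2,X]$. The error term in \eqref{eqn: log bound} is then at most $\epsilon U$. Split the sum over primes as $P_1+P_2$, where $P_1$ contains the primes with $\N\p\leq z^{1/\ell}$. If \eqref{eqn: large value} holds, then
\[
P_1\geq(1-2\epsilon)U\qquad\text{or}\qquad P_2\geq\epsilon U.
\]

For $P_2$ we have $\sum a_\p^2\ll\log\ell$. We apply Lemma \ref{lemma: high moments} with $n=\lfloor U/(100M)\rfloor$. The number of $x$ with $P_2\geq\epsilon U$ is then
\[
\ll\ell Y\Big(\frac{O(\log\ell)}{\epsilon^2U}\Big)^n\ll\ell Ye^{-3U}.
\]

For $P_1$, the bound \eqref{eqn: prime sum} at $0$ and at $t$ gives $\sum a_\p^2\leq(1+\epsilon)\sigma^2$. Lemma \ref{lemma: high moments} now applies for any $n\leq U\ell/(100M)$. The number of $x$ with $P_1\geq(1-2\epsilon)U$ is therefore
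\[
\ll\ell Y\Big(\frac{2n(1+\epsilon)\sigma^2}{e(1-2\epsilon)^2U^2}\Big)^n,
\]
which for $n=0$ is read as the trivial bound. If $U\leq\ell^{3/2}$, we take $n=\lfloor(1-2\epsilon)^2U^2/(2(1+\epsilon)\sigma^2)\rfloor$ and get the first term in \eqref{eqn: tail}. Otherwise we take $n=\lfloor U\rfloor$ and get the second.
\end{proof}

\section{Proof of Theorem \ref{thm: main}}

\subsection{Reduction to small quadratic subfields}
Fix a smooth function $V:(0,\infty)\to[0,1]$ such that
\[
V(y)+V(1/y)=1,\qquad V(y)=0\quad\text{for }y\geq2.
\]
Then $\tilde V(r)$ continues to an odd meromorphic function, rapidly decaying in vertical strips. Its only pole is at $r=0$, and is simple with residue $1$.

We multiply each term of \eqref{eqn: moment} by $V(D_0/d(x))+V(d(x)/D_0)$. By the involution of Section \ref{sec: dihedral}, the two resulting sums are equal. Since each field comes from two pairs $(K,x)$, we get
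\begin{equation}\label{eqn: flip}
\sum_{C(F)\leq X}L(1/2,\rho_F)=\sum_K\sum_{\substack{x\text{ dihedral}\\ Dq(x)\leq X}}V\Big(\frac{D_0}{d(x)}\Big)L(1/2,\chi_x).
\end{equation}
We compare this with $\sum_KS_K$, where
\[
S_K=\sum_{x\in H}W\Big(\frac{Dq(x)}X\Big)V\Big(\frac{D_0}{d(x)}\Big)L(1/2,\chi_x).
\]
A non-zero term has $D\leq8D_0\leq16q(x)\leq32X/D$, so $D\leq6\sqrt X$. By \eqref{eqn: non-dihedral} and \eqref{eqn: Lindelof}, the non-dihedral $x$ contribute $O(X^{3/4+\epsilon})$ in total.

Next, write $Y=X/D$. The difference between the smooth and the sharp cutoff is at most $W(q(x)/Y)-W((1+\Delta)q(x)/Y)$. These weights lie in $[0,1]$, and their sum over $x$ is $O(\Delta\ell Y)$ by Lemma \ref{lemma: orthogonality}. By the Cauchy--Schwarz inequality and Proposition \ref{prop: upper bound} with $k=2$, smoothing changes \eqref{eqn: flip} by
\[
\ll\sum_{D\leq6\sqrt X}(\Delta\ell Y)^{1/2}(Y\LL^4)^{1/2}\ll X.
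\]
Hence
\begin{equation}\label{eqn: smoothed}
\sum_{C(F)\leq X}L(1/2,\rho_F)=\sum_KS_K+O(X).
\end{equation}

We insert \eqref{eqn: afe} and apply Mellin inversion to $W$ and $V$. This gives
\begin{multline}\label{eqn: triple integral}
S_K=\frac2{(2\pi i)^3}\int_{(1)}\int_{(2)}\int_{(2)}A_K(v,u,r)\Big(\frac XD\Big)^u\Big(\frac X{DD_0}\Big)^rX^{v/2}\\
\times\tilde W\Big(u+r+\frac v2\Big)\tilde V(r)\frac{e^{v^2}}v\,du\,dv\,dr,
\end{multline}
except that \eqref{eqn: afe} fails for $x=1$. That term has weight $V(D_0)$, so it occurs for only three fields and causes an error $O(1)$.

We expand $A_K$ by Lemma \ref{lemma: dual}, and move the $u$-integral in each term to $\re(u)=1/2$. The right-hand side of \eqref{eqn: triple integral} becomes $\mathcal M_K+\mathcal E_K$, where $\mathcal M_K$ comes from the pole of $T_1$ and $\mathcal E_K$ is the sum of the shifted integrals.

\subsection{The error term}
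In the term of $\mathcal E_K$ indexed by $y$, we move the remaining contours as follows. We take $\re(v)=1/4$ if $q(y)\leq\sqrt X$, and keep $\re(v)=2$ otherwise. We take $\re(r)=1/8$ if $D\leq\sqrt X$, and keep $\re(r)=1$ otherwise. No poles are crossed.

The integrand decays rapidly in $v$ and $r$. So Lemma \ref{lemma: dual}, \eqref{eqn: Littlewood} and \eqref{eqn: W} give
\begin{equation}\label{eqn: E_K}
\mathcal E_K\ll\Big(\frac XD\Big)^{1/2}\min\Big\{\Big(\frac X{D^2}\Big)^{1/8},\frac X{D^2}\Big\}\int_\R\frac{J_K(t)\,dt}{(1+|t|)(1+\Delta|t|)^2},
\end{equation}
where
\begin{multline*}
J_K(t)=\sum_{y\in H}\frac{|L(1/2+it,\chi_y)|}{q(y)^{1/2}}\min\Big\{\Big(\frac{\sqrt X}{q(y)}\Big)^{1/4},\Big(\frac{\sqrt X}{q(y)}\Big)^2\Big\}\\
\times\big(\log\log(Dq(y)(|t|+20))\big)^{C+3}.
\end{multline*}
By \eqref{eqn: genus} and \eqref{eqn: Lindelof}, we always have $J_K(t)\ll X^{1/4}(DX(1+|t|))^\epsilon$. It follows that the fields with $D>X$, and the range $|t|>X$, contribute $O(X^{1/2})$ to $\sum_K|\mathcal E_K|$.

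Now let $D,|t|\leq X$. By \eqref{eqn: genus} and \eqref{eqn: Lindelof} again, the terms with $q(y)\leq X^{1/10}$ or $q(y)>X$ contribute $O(X^{1/5})$ to $J_K(t)$. We split the other terms dyadically and apply Proposition \ref{prop: upper bound} with $k=1$. The bounds decrease geometrically on both sides of $q(y)=\sqrt X$, so
\[
J_K(t)\ll X^{1/4}\LL^{1/4+\epsilon}\lambda(t)^{3/4}.
\]
The function $\lambda(t)^{3/4}\leq(1+1/|t|)^{3/4}$ is integrable at $t=0$, uniformly in $X$. The part of the integral in \eqref{eqn: E_K} with $|t|\leq X$ is therefore $\ll X^{1/4}\LL^{1/4+\epsilon}\log(1/\Delta)$. Finally,
\[
\sum_K\Big(\frac XD\Big)^{1/2}\min\Big\{\Big(\frac X{D^2}\Big)^{1/8},\frac X{D^2}\Big\}\ll X^{3/4},
\]
and we conclude that
\begin{equation}\label{eqn: total error}
\sum_K|\mathcal E_K|\ll X\LL^{1/4+\epsilon}.
\end{equation}

\subsection{The main term}
Let
\[
\mathcal D(v,r)=\sum_K\frac{(D/D_0)^rB_K(v,r)}{D^{1+2r}}.
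\]
By \eqref{eqn: residue}, the sum $\sum_K\mathcal M_K$ equals
\[
\frac2{(2\pi i)^2}\int_{(1)}\int_{(2)}\zeta(1+2v)\mathcal D(v,r)X^{1+r+v/2}\tilde W\Big(1+r+\frac v2\Big)\tilde V(r)\frac{e^{v^2}}v\,dv\,dr.
\]
Lemma \ref{lemma: mean} and partial summation show that $\mathcal D(v,r)-b(v,r)/(2r)$ is holomorphic and of polynomial growth for $\re(v)>-1/100$ and $\re(r)>-\delta_0/2$.

We move both contours to real part $\epsilon$. Then we move $v$ to $\re(v)=-1/200$, and in the residue at $v=0$ we move $r$ to $\re(r)=-\delta_0/4$. The shifted integrals are $O(X^{1-\delta})$ for some $\delta>0$. Both poles have order at most two. By \eqref{eqn: W}, replacing $\tilde W(w)$ by $1/w$ in the double residue costs $O(\Delta X\LL^2)$. Since $\tilde V(r)=1/r+O(r)$ and $e^{v^2}=1+O(v^2)$, we are left with
\begin{equation}\label{eqn: double residue}
2\,\res{r=0}\res{v=0}\frac{\zeta(1+2v)\mathcal D(v,r)X^{1+r+v/2}}{rv(1+r+v/2)}.
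\end{equation}
This is $X$ times a quadratic polynomial in $\LL$. The most singular part of the function in \eqref{eqn: double residue} is $b(0,0)X^{1+r+v/2}/(4r^2v^2)$, so the leading coefficient is $b(0,0)/4=c_2$. We define $c_1$ to be the coefficient of $\LL$. Theorem \ref{thm: main} now follows from \eqref{eqn: smoothed} and \eqref{eqn: total error}. \qed

\section{Proof of Theorem \ref{thm: unconditional}}

We no longer assume GRH, and $W$ is now as in Theorem \ref{thm: unconditional}. Throughout, $u=w-v/2$. Consider
\[
A(v,w)=\sum_{x\in H}\frac{\xi(v,x)}{q(x)^w}=D^{v/2}A_K(v,u,0),
\]
which is even in $v$. We continue it by means of correction factors and Bochner's theorem, as in \cite{DGH}. Following \cite{Cec}, we compute only the residue at $u=1$, and read off the other one from the functional equation.

\begin{proposition}\label{prop: continuation}
Let $P(v,w)=(v^2-1/4)((w-1)^2-v^2/4)$. Then $P(v,w)A(v,w)$ is holomorphic in the region $2\re(w)>1+|\re(v)|$. When the real parts lie in a compact subset of this region,
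\[
P(v,w)A(v,w)\ll e^{2|\im(v)|^2}(1+|w|)^4D^{\re(w)+1/2+\epsilon}.
\]
\end{proposition}

\begin{proof}
For an odd square-free ideal $\fl$, define
\[
Z_\fl(v,w)=\sum_{x\in H}\frac{\xi(v,x)\chi_x(\fl)}{q(x)^w}\prod_{\p\nmid2\fl}\frac{1-\chi_x(\p)\N\p^{-2w-1/2}}{(1-\N\p^{v-2w})(1-\N\p^{-v-2w})}.
\]
This is even in $v$, and $PZ_\fl$ is holomorphic in $R_0=\{\re(w)>2+|\re(v)|\}$. At each odd $\p$, write $1$ as the sum of $1-\chi_x(\p)\N\p^{-2w-1/2}$ and $\chi_x(\p)\N\p^{-2w-1/2}$. Expanding the product gives
\begin{equation}\label{eqn: sieve}
A(v,w)=\sum_\fl\frac{Z_\fl(v,w)}{\N\fl^{2w+1/2}}\prod_{\p\nmid2\fl}(1-\N\p^{v-2w})(1-\N\p^{-v-2w}).
\end{equation}

We apply Lemma \ref{lemma: Poisson} to $D^{-v/2}Z_\fl$, in the part of $R_0$ where $\re(v)>1$. In the notation \eqref{eqn: phi}, the local function at $\p\nmid2\fl$ is
\[
\frac{\phi_\p(x)(1-\chi_x(\p)a\tau^2)}{(1-\tau^2)(1-\N\p\,a^2\tau^2)}.
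\]
For unramified $x$, the numerator equals $\tau^2+(1-\tau^2)\phi_\p(x)$. By \eqref{eqn: local transform}, the transform is $(1-a^2)^{-1}(1-\N\p\,a^2\tau^2)^{-1}$ times
\[
\frac{1-\chi_y(\p)a^2\tau}{1-\chi_y(\p)\tau}\quad\text{for unramified }y,\qquad a\quad\text{for ramified }y.
\]
At $\p|\fl$ the local function is $\chi_x(\p)\phi_\p(x)$. Its transform is $a/(1-a^2)$ for unramified $y$, and $1/(1-a^2)$ for ramified $y$.

It follows that the term indexed by $y$ is $L(u,\chi_y)$ times a function holomorphic in
\[
R_1=\{\re(v)>1,\ \re(u+v)>1\}.
\]
By the convexity bound, the sum over $y$ converges there, apart from the pole at $u=1$. On the line $\re(u)=-\epsilon$, with $\re(v)\geq1+2\epsilon$, the term indexed by $y$ is
\[
\ll\big(Dq(y)(1+|u|)^2\big)^{1/2+\epsilon}\,\N\fl^{2\epsilon}\,\N\fb^{-1/2-\re(v)},\qquad\fb=\frac{\fa_y\fl}{(\fa_y,\fl)^2}.
\]
Since $q(y)\ll\N(\fb\fl)$, summing with \eqref{eqn: genus} gives on this line
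\begin{equation}\label{eqn: Z bound}
Z_\fl(v,w)\ll(1+|u|)^2D^{\re(v)/2+1/2+2\epsilon}\,\N\fl^{1/2+3\epsilon}.
\end{equation}

Let $R_2$ be the image of $R_1$ under $v\mapsto-v$. The convex tubes $R_1$ and $R_2$ are disjoint, and both meet the convex tube $R_0$. By evenness, $PZ_\fl$ is holomorphic on the union of the three, whose convex hull is the whole space. Proposition \ref{prop: Bochner} shows that $e^{v^2+w^2}PZ_\fl$ is entire, and bounded when the real parts are bounded.

Fix $w$ with $\re(w)\geq1/2+2\epsilon$. We apply the maximum principle to $e^{2v^2}PZ_\fl$ in the strip $|\re(v)|\leq2\re(w)+2\epsilon$. The bound \eqref{eqn: Z bound} holds on the right edge, and evenness handles the left edge. Throughout the strip, we get
\[
PZ_\fl\ll e^{2|\im(v)|^2}(1+|w|)^4D^{\re(w)+1/2+3\epsilon}\,\N\fl^{1/2+3\epsilon}.
\]
With this bound, the sum \eqref{eqn: sieve} converges absolutely, and the proposition follows.
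\end{proof}

For $\re(v)>1$, Lemma \ref{lemma: dual} and \eqref{eqn: residue} show that
\[
\res{w=1+v/2}A(v,w)=D^{v/2}\zeta(1+2v)B_K(v,0).
\]
By analytic continuation, this remains true for small $v\neq0$. The residue at $w=1-v/2$ is obtained by changing the sign of $v$.

Let $Y=X/D$. For small $v\neq0$, we integrate $A(v,w)Y^w\tilde W(w)$ and move the contour to $\re(w)=1/2+\epsilon$. Letting $v\to0$, we obtain
\begin{multline}\label{eqn: fixed K}
\sum_{x\in H}W\Big(\frac{Dq(x)}X\Big)L(1/2,\chi_x)\\
=\frac{2X}D\,\res{v=0}\frac{\zeta(1+2v)B_K(v,0)X^{v/2}\tilde W(1+v/2)}v+O\big(Y^{1/2}DX^\epsilon\big).
\end{multline}

We sum \eqref{eqn: fixed K} over $D\leq X^\alpha$. The error terms contribute $O(X^{1/2+3\alpha/2+\epsilon})$. By \eqref{eqn: non-dihedral} and the convexity bound, the non-dihedral $x$ contribute $O(X^{3/4+\alpha/2+\epsilon})$. Both save a power of $X$, because $\alpha<1/3$. By Lemma \ref{lemma: mean}, for $v$ near $0$ we have
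\[
\sum_{D\leq X^\alpha}\frac{B_K(v,0)}D=\alpha\,b(v,0)\log X+b^*(v)+O(X^{-\alpha\delta_0}),
\]
with $b^*$ holomorphic. Each field $F$ has been counted twice, so the sum in Theorem \ref{thm: unconditional} equals
\[
X\,\res{v=0}\frac{\zeta(1+2v)X^{v/2}\tilde W(1+v/2)}v\big(\alpha\,b(v,0)\log X+b^*(v)\big)+O(X^{1-\delta}).
\]
The residue is a polynomial of degree at most two in $\log X$. The coefficient of $(\log X)^2$ is $\alpha\tilde W(1)b(0,0)/4=\alpha c_2\tilde W(1)$, which proves the theorem. \qed

\end{document}
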